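\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ELBO}{\mathrm{ELBO}}
\newcommand{\R}{\mathbb{R}}

\title{Constrained Variational Inference Beyond Gaussian Likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Variational inference makes it practical to fit regressions with very many fixed effects. Goplerud and Auslen (2025) show that the optimal approximation under linear equality constraints is a singular Gaussian, provided that the log-posterior is quadratic. We extend this to concave log-posteriors. The best Gaussian falls short of the optimal evidence lower bound by at most $\frac32\sigma^2$, where $\sigma^2$ is the mean squared distance of the log-posterior from a quadratic. The bound holds in every dimension and needs neither smoothness nor strong concavity. For small $\sigma$, we show that the worst-case loss is $[\frac12+\Theta(1/\ln(1/\sigma))]\sigma^2$ and find the worst-case orders of the errors in the posterior mean and covariance. For Poisson regression, we give $\sigma^2$ in closed form and prove a matching lower bound when the variances of the linear predictors are bounded. For multinomial regression, we remove the assumed independence between the fixed effects and the coefficients, keep the cost linear in the number of respondents, and bound the remaining error.

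\vspace{0.5em}
\textbf{Keywords:} Variational inference; Linear constraints; Fixed effects; Log-concavity; Poisson regression; Multinomial logistic regression
\end{abstract}

\section{Introduction}

Regressions with many fixed and random effects are central to measuring public opinion in small areas. Sampling their posteriors can be slow, and researchers increasingly turn to variational inference (Blei, Kucukelbir and McAuliffe 2017). Goplerud and Auslen (2025), for example, estimate joint opinion on several survey questions by writing a multinomial regression as a Poisson regression with one fixed effect per respondent. Their first result finds the optimal variational distribution of parameters that obey linear equality constraints: It is a singular Gaussian with explicit moments. Their second shows that, for classical fixed effects, the necessary moments are available at linear cost.

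The limitation of this theory is that it requires a quadratic log-posterior. With a Poisson or multinomial likelihood, the optimal distribution is not Gaussian. The Gaussian form becomes an additional assumption, and one would like to know what it costs.

Existing research offers three kinds of answers. The first is a rule of thumb: The Kullback--Leibler (KL) divergence is roughly half the variance of the log density ratio (Salimans and Knowles 2013; Dehaene 2019). Dehaene justifies this for the Laplace approximation of a log-concave posterior, with errors that depend on the dimension and on a uniform bound on third derivatives. The second uses the log-Sobolev inequality and needs a global lower bound on curvature (see Dehaene 2019), which Poisson and logistic likelihoods do not supply. The third uses large-sample expansions. For Gaussian variational inference, the strongest such results known to us are those of Katsevich and Rigollet (2024). With $d$ parameters and $N$ observations, they assume control of third and fourth derivatives and are informative when $d^2\ll N$. Katsevich and Katsevich (2026) reach larger dimensions by adding higher-order corrections to the Laplace approximation.

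The main contribution of this paper is to show that concavity suffices. We bound the cost of the Gaussian assumption by an explicit multiple of the variance of the log density ratio, for any dimension, sample size, and linear constraints. The optimality result of Goplerud and Auslen is the case where this variance is zero. The closest probabilistic antecedent is the inequality $\ln\E e^{h-\E h}\le\frac12\Var(h)$ for a \emph{concave} function $h$ of a Gaussian vector (Chen 2023, sharpening Paouris and Valettas 2018). It does not apply here, because the log density ratio is a concave function plus a convex quadratic. We absorb that quadratic using the coupling with which Eldan, Lehec and Shenfeld (2020) and Mikulincer (2021) studied the stability of Gaussian functional inequalities.

Section~\ref{sec:est} presents the bound. Section~\ref{sec:val} asks whether the rule of thumb, with its constant of one half, is itself a valid bound. Section~\ref{sec:exp} applies the results to Poisson and multinomial regression. The appendices contain the formal statements and all proofs.

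\section{Estimating Constrained Models Without Conjugacy}\label{sec:est}

Consider parameters $\theta\in\R^p$ subject to $L\theta=0$, where $L$ has full row rank and may have no rows. Let the columns of $M$ be an orthonormal basis of the nullspace of $L$, whose dimension is $d\ge1$. All densities are taken on this nullspace, so a ``Gaussian'' has rank $d$.

Let $f(\theta)$ be the log-posterior, averaged over the variational distribution of any other parameters (e.g., variance components), which we hold fixed. The optimal variational distribution is $\pi\propto e^f$, and the evidence lower bound of a distribution $q$ is
\[
\ELBO(q)=\E_q[f-\ln q]=\ln\int e^f-\KL(q\|\pi).
\]
We make one assumption throughout. Beyond concavity, it says only that $\pi$ is proper and that every Gaussian has a finite ELBO.

\medskip
\noindent\textbf{Assumption A:} $f:\R^p\to\R$ is concave, $e^f$ is integrable on the nullspace of $L$, and $f$ is integrable under every Gaussian on that space.
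\medskip

There is then a unique best Gaussian $q^*=N(\mu,\Lambda)$. If $f$ is twice continuously differentiable and $H=-\E_{q^*}[\nabla^2f]$ is finite, it is characterized by the constrained form of the usual equations (Opper and Archambeau 2009):
\begin{equation}\label{eq:foc}
L\mu=0;\qquad M^T\E_{q^*}[\nabla f]=0;\qquad \Lambda=M(M^THM)^{-1}M^T.
\end{equation}
The basis-free formulas of Goplerud and Auslen for $\Lambda$ and its pseudo-determinant therefore carry over, with the positive definite matrix $H+L^TL$ in place of $X^TX$.

Define $\sigma^2=\Var_{q^*}[f-\ln q^*]$. This does not involve the normalizing constant, and it equals the residual variance from regressing $f$ on quadratic polynomials under $q^*$. Result~\ref{res:main} in Appendix~\ref{app:main} shows that
\begin{equation}\label{eq:main}
\KL(q^*\|\pi)=\max_q\ELBO(q)-\ELBO(q^*)\le\tfrac32\sigma^2,
\end{equation}
where the maximum is over all distributions. The same bound, summed over blocks, compares the best product of Gaussians with the best mean-field approximation of any form.

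\section{Validating the Variance as a Measure of Error}\label{sec:val}

One might hope to replace $\frac32$ by $\frac12$ in Equation~\ref{eq:main}. This is false. Take $f(z)=-b|z|$ with $b=1/\E|Z|$ and $Z$ standard normal. Then $q^*=N(0,1)$, the divergence is $\frac12-2\ln b\approx0.0484$, and $\sigma^2=b^2-\frac32\approx0.0708$. The ratio exceeds $0.68$.

The constant $\frac12$ does become valid as $\sigma\to0$, uniformly in the dimension. This holds for \emph{any} Gaussian $q$, including a Laplace approximation or the output of an algorithm stopped early. With $\sigma^2=\Var_q[f-\ln q]$ below a universal threshold, Result~\ref{res:sharp} in Appendix~\ref{app:sharp} gives
\begin{equation}\label{eq:sharp}
\KL(q\|\pi)\le\Big(\frac12+\frac{C}{\ln(1/\sigma)}\Big)\sigma^2;\qquad \KL(\pi\|q)\le C\sigma^2.
\end{equation}
Here and below, $C$ is a universal constant that may change between appearances.

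Applied researchers often care most about posterior moments. For $q=q^*$, in coordinates $z$ that make $q^*$ standard normal, we also show that
\begin{equation}\label{eq:mom}
|\E_\pi z|\le C\sigma^2\sqrt{\ln(1/\sigma)};\qquad \|\mathrm{Cov}_\pi(z)-I\|_F\le C\sigma^2\ln(1/\sigma).
\end{equation}
None of the four bounds in Equations~\ref{eq:sharp} and~\ref{eq:mom} can be improved beyond the value of $C$. Smoother posteriors can do better: Under their assumptions, Katsevich and Rigollet (2024) obtain an error of third order in $d/\sqrt N$ for the mean.

\section{Exploring Poisson and Multinomial Regression}\label{sec:exp}

\subsection{Poisson Likelihoods}

In a Poisson regression with covariates $x_i$, let $w_i$ be the expected rate of observation $i$ under $q^*$ and let $K_{ij}=x_i^T\Lambda x_j$. Result~\ref{res:pois} in Appendix~\ref{app:pois} shows that
\begin{equation}\label{eq:pois}
\sigma^2=\sum_{i,j}w_iw_j\Big(e^{K_{ij}}-1-K_{ij}-\tfrac12K_{ij}^2\Big).
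\end{equation}
When the variances $K_{ii}$ are bounded, the divergence is also at least a constant times $\sigma^2$. Equation~\ref{eq:pois} then gives the order of the error for the design at hand.

The design matters considerably. Suppose the $w_i$ stay bounded away from zero and infinity. For $d$ equally sized groups, the divergence vanishes if and only if $d=o(N^{1/2})$. For Gaussian covariates, it vanishes whenever $d=o(N^{2/3})$, beyond the range covered by Katsevich and Rigollet (2024).

\subsection{Multinomial Likelihoods}

Goplerud and Auslen obtain a linear cost by assuming that the respondent fixed effects are independent of the coefficients. Result~\ref{res:multi} in Appendix~\ref{app:multi} drops this assumption. The best joint Gaussian centers each respondent's covariates at their fitted average, and its defining equations can still be evaluated in time linear in $N$. The resulting objective is a version of the ``tilted'' bound in Knowles and Minka (2011), and the strategy is related to the partial factorization of Goplerud, Papaspiliopoulos and Zanella (2025).

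What we add is a guarantee against the exact multinomial posterior. Let $v_{\max}$ be the largest variance of a centered linear predictor. The divergence is at most $Cd\,v_{\max}$ once this quantity is small. This holds even though each fixed effect is informed by a single response and its own posterior never becomes Gaussian.

\section{Conclusion}

We showed that the optimality of the singular Gaussian is stable. For a concave log-posterior, its loss is controlled by the distance of the log-posterior from a quadratic, with no dependence on dimension. We found the sharp form of this control when the distance is small.

Some questions remain. We do not know the best constant in Equation~\ref{eq:main} over all $\sigma$; it lies between $0.68$ and $1.5$. Our bounds hold the distribution of the variance components fixed and do not measure the loss from assuming independence between blocks. Finally, our statements about cost concern one evaluation of the estimating equations, not the number of iterations needed to solve them.

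\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Baker, S. G. 1994. ``The Multinomial-Poisson Transformation.'' \emph{The Statistician} 43:495--504.

Blei, D. M., A. Kucukelbir and J. D. McAuliffe. 2017. ``Variational Inference: A Review for Statisticians.'' \emph{Journal of the American Statistical Association} 112:859--877.

Cattiaux, P. and A. Guillin. 2018. ``On the Poincar\'e Constant of Log-Concave Measures.'' arXiv:1810.08369.

Challis, E. and D. Barber. 2013. ``Gaussian Kullback--Leibler Approximate Inference.'' \emph{Journal of Machine Learning Research} 14:2239--2286.

Chen, W.-K. 2023. ``A Gaussian Convexity for Logarithmic Moment Generating Functions with Applications in Spin Glasses.'' arXiv:2311.08351.

Dehaene, G. 2019. ``A Deterministic and Computable Bernstein--von Mises Theorem.'' arXiv:1904.02505.

Eldan, R., J. Lehec and Y. Shenfeld. 2020. ``Stability of the Logarithmic Sobolev Inequality via the F\"ollmer Process.'' \emph{Annales de l'Institut Henri Poincar\'e (B)} 56:2253--2269.

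Goplerud, M. and M. Auslen. 2025. ``Multivariate MRP.'' arXiv:2507.03652.

Goplerud, M., O. Papaspiliopoulos and G. Zanella. 2025. ``Partially Factorized Variational Inference for High-Dimensional Mixed Models.'' \emph{Biometrika}; arXiv:2312.13148.

Katsevich, A. and A. Katsevich. 2026. ``High-Dimensional Laplace Asymptotics up to the Concentration Threshold.'' arXiv:2602.23151.

Katsevich, A. and P. Rigollet. 2024. ``On the Approximation Accuracy of Gaussian Variational Inference.'' \emph{Annals of Statistics} 52; arXiv:2301.02168.

Knowles, D. and T. Minka. 2011. ``Non-conjugate Variational Message Passing for Multinomial and Binary Regression.'' \emph{Advances in Neural Information Processing Systems} 24.

Lehec, J. 2013. ``Representation Formula for the Entropy and Functional Inequalities.'' \emph{Annales de l'Institut Henri Poincar\'e (B)} 49:885--899.

Mikulincer, D. 2021. ``Stability of Talagrand's Gaussian Transport-Entropy Inequality via the F\"ollmer Process.'' \emph{Israel Journal of Mathematics} 242; arXiv:1906.05904.

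Milman, E. 2009. ``On the Role of Convexity in Isoperimetry, Spectral Gap and Concentration.'' \emph{Inventiones Mathematicae} 177:1--43.

Nelson, E. 1973. ``The Free Markoff Field.'' \emph{Journal of Functional Analysis} 12:211--227.

Opper, M. and C. Archambeau. 2009. ``The Variational Gaussian Approximation Revisited.'' \emph{Neural Computation} 21:786--792.

Paouris, G. and P. Valettas. 2018. ``A Gaussian Small Deviation Inequality for Convex Functions.'' \emph{Annals of Probability} 46:1441--1454.

Salimans, T. and D. Knowles. 2013. ``Fixed-Form Variational Posterior Approximation through Stochastic Linear Regression.'' \emph{Bayesian Analysis} 8:837--882.
\par}

\appendix

\section{Variational Inference with Concave Log-Posteriors}\label{app:main}

This appendix proves Equation~\ref{eq:main} and its mean-field version. We first fix notation and establish two lemmas.

Write $\varphi$ for the standard Gaussian law (or density) on $\R^d$ and let $Z\sim\varphi$. Unmarked expectations of functions are under $\varphi$, and $\|\cdot\|$ and $\|\cdot\|_4$ are the $L^2(\varphi)$ and $L^4(\varphi)$ norms. Let $h_k$ be the component of $h$ in the Hermite polynomials of degree $k$. We use two standard facts, the second being hypercontractivity (Nelson 1973):
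\begin{equation}\label{eq:herm}
\E\|\nabla^jh\|_F^2=\sum_{k\ge j}\frac{k!}{(k-j)!}\|h_k\|^2;\qquad \|h\|_4^2\le\sum_k3^k\|h_k\|^2.
\end{equation}
Call $h$ \emph{$\lambda$-semiconcave} if $h-\lambda|z|^2/2$ is concave. A distribution has \emph{Poincar\'e constant} at most $P$ if $\Var(h)\le P\,\E|\nabla h|^2$ under it for all smooth $h$. Integrals in $t$ run over $(0,1)$.

Parts (a) and (c) of the first lemma follow Mikulincer (2021, Section 3).

\begin{lemma}\label{lem:couple}
Let $\nu$ have mean $m$ and $D=\KL(\nu\|\varphi)<\infty$. There are a pair $(Z,U)$, with $Z\sim\varphi$ and $Z+U\sim\nu$, and a function $g\ge0$ on $(0,1)$ such that:
\begin{enumerate}
\item[(a)] $2D=|m|^2+\int(1-t)g\,dt$ and $\E|U|^2=|m|^2+\int(1-t)^2g\,dt$.
\item[(b)] If $h,\nabla h\in L^2(\varphi)$ and $\alpha(t)=\sum_{k\ge2}k(k-1)t^{k-2}\|h_k\|^2$, then
\[
\E[\nabla h(Z)\cdot U]\le\|h_1\|\,|m|+\int(1-t)\sqrt{\alpha g}\,dt\le\|h\|\sqrt{2D}.
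\]
\item[(c)] If $\nu$ has Poincar\'e constant at most $P$, with $P\ge1$, then
\[
\int(1-t)g\,dt\le(2P+1)\int t(1-t)g\,dt.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We use the F\"ollmer process of $\nu$, which has the following properties (Lehec 2013; Mikulincer 2021). It is $X_t=B_t+\int_0^tu_s\,ds$, where $B$ is a Brownian motion, $X_1\sim\nu$, and $\int\E|u_t|^2dt=2D$. The law of $X_t$ is that of $tX_1$ plus an independent $N(0,t(1-t)I)$ vector. For $t<1$, the drift $u_t$ is a smooth function of $X_t$, with Jacobian $G_t$, and it is the square-integrable martingale $u_t=m+\int_0^tG_s\,dB_s$.

Set $Z=B_1$, $g(t)=\E\|G_t\|_F^2$, and
\[
U=\int u_t\,dt=m+\int(1-t)G_t\,dB_t.
\]
It\^o's isometry gives (a).

For (b), write the martingale $a_t=\E[\nabla h(B_1)\mid B_t]$ as $a_0+\int_0^tA_s\,dB_s$. Conditioning on $B_t$ multiplies the squared norm of a degree-$k$ Hermite component by $t^k$, so $\E|a_t|^2=\sum_kkt^{k-1}\|h_k\|^2$. Hence $|a_0|=\|h_1\|$ and $\E\|A_t\|_F^2=\alpha(t)$. By the isometry,
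\[
\E[\nabla h(Z)\cdot U]=a_0\cdot m+\int(1-t)\,\E\langle A_t,G_t\rangle\,dt.
\]
Both inequalities follow from Cauchy--Schwarz, the second because $\int k(k-1)t^{k-2}(1-t)\,dt=1$.

For (c), the Poincar\'e constant is subadditive under convolution, so that of $X_t$ is at most $t^2P+t(1-t)\le Pt$. Applying this to each coordinate of $u_t$ gives $\int_0^tg(s)\,ds\le Pt\,g(t)$. Multiply by $1-t$ and integrate to get $\int(1-t)^2g\,dt\le2P\int t(1-t)g\,dt$. Then add $\int t(1-t)g\,dt$ to both sides.
\end{proof}

\begin{lemma}\label{lem:key}
Let $0\le\lambda\le1$ and $h,\nabla h\in L^2(\varphi)$. Define
\[
\mathcal B_\lambda(h)=\frac{\|h_1\|^2+\|h_2\|^2}{2(1-\lambda)}+\sum_{k\ge3}\frac{k}{2(k-2)}\|h_k\|^2.
\]
If $\lambda=1$, assume $h_1=h_2=0$ and omit the first term. For the pair in Lemma~\ref{lem:couple},
\begin{equation}\label{eq:key}
\E[\nabla h(Z)\cdot U]+\tfrac\lambda2\E|U|^2-D\le\mathcal B_\lambda(h).
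\end{equation}
If $h$ is also $\lambda$-semiconcave, then $\ln\E e^{h-\E h}\le\mathcal B_\lambda(h)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:couple}, the left side of Equation~\ref{eq:key} is at most
\[
\|h_1\||m|-\frac{1-\lambda}2|m|^2+\int(1-t)\Big[\sqrt{\alpha g}-\frac{1-\lambda+\lambda t}2\,g\Big]dt.
\]
Completing the squares bounds this by
\[
\frac{\|h_1\|^2}{2(1-\lambda)}+\int\frac{(1-t)\alpha(t)}{2(1-\lambda+\lambda t)}\,dt.
\]
For the term $k=2$ of $\alpha$, use $1-\lambda+\lambda t\ge1-\lambda$. For $k\ge3$, use $1-\lambda+\lambda t\ge t$ and $\int k(k-1)t^{k-3}(1-t)\,dt=k/(k-2)$. This proves Equation~\ref{eq:key}.

For the last claim, take $\nu\propto e^h\varphi$ restricted to a ball $A$, so that $\ln\E[e^h1_A]=\E h(Z+U)-D$. Semiconcavity gives $h(Z+U)\le h(Z)+\nabla h(Z)\cdot U+\frac\lambda2|U|^2$ almost surely. Apply Equation~\ref{eq:key} and let the ball grow.
\end{proof}

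\begin{result}[Near-Optimality of the Singular Gaussian]\label{res:main}
Let Assumption A hold. Split $\theta$ into blocks $\theta_1,\dots,\theta_J$ such that each constraint involves one block. The ELBO has a unique maximizer $q^*=\prod_jq_j^*$ among products of Gaussians. Define $f_j=\E_{q^*}[f\mid\theta_j]$ and $\sigma_j^2=\Var_{q^*}[f_j-\ln q_j^*]$. Then $\sigma_j^2$ is the minimum of $\E_{q^*}(f_j-Q)^2$ over polynomials $Q(\theta_j)$ of degree at most two, and every product distribution $q=\prod_jq_j$ satisfies
\[
\ELBO(q)\le\ELBO(q^*)+\frac32\sum_{j=1}^J\sigma_j^2.
\]
In particular, $\KL(q^*\|\pi)\le\frac32\sigma^2$ when $J=1$.
\end{result}

\begin{proof}
Parameterize each block by a basis of its nullspace, so that $f$ is a function on $\R^d$. An integrable log-concave function decays exponentially, so $f(x)\le a-b|x|$ for some $a$ and some $b>0$. By concavity, $f(x)$ is at least the average of $f$ over the unit ball around $x$. Integrability under every Gaussian therefore gives $|f(x)|=O(e^{\epsilon|x|^2})$ for each $\epsilon>0$. The same holds for $\nabla f$, which exists almost everywhere and is bounded by the oscillation of $f$ on that ball. Thus $f$ and $\nabla f$ have all moments under every Gaussian, and we may differentiate under the expectations below.

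Up to a constant, the ELBO of a product of Gaussians is $\E f(m+RZ)+\ln\det R$, with $R$ block diagonal, symmetric, and positive definite. This is concave in $(m,R)$ (Challis and Barber 2013). By the upper bound on $f$, it tends to $-\infty$ when $(m,R)$ leaves every compact subset of its domain, so a maximizer exists. Strict concavity of $\ln\det$ makes $R$ unique. If two values of $m$ were optimal, $f$ would be affine on every line parallel to their difference, contradicting $f\le a-b|x|$.

Now transform each block affinely so that $q^*=\varphi$, and let $r$ be $f+|z|^2/2$ minus its mean. It is $1$-semiconcave. After Gaussian integration by parts, the first-order conditions at $(m,R)=(0,I)$ are
\begin{equation}\label{eq:orth}
\E[r\,Z_j]=0;\qquad\E[r\,(Z_jZ_j^T-I)]=0,
\end{equation}
where $Z_j$ is the $j$-th block. By concavity, these conditions are also sufficient. For $J=1$ and smooth $f$, they are Equation~\ref{eq:foc}. They say that $r^{(j)}=\E[r\mid Z_j]$ has no Hermite components of degree at most two, a property also exploited by Katsevich and Rigollet (2024). Since $r^{(j)}$ equals $f_j-\ln q_j^*$ up to a constant and $\ln q_j^*$ is quadratic, $r^{(j)}$ is the least squares residual of $f_j$, and $\|r^{(j)}\|^2=\sigma_j^2$.

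Take a product $q$ with finite ELBO. Conditioning its factors on growing balls changes the ELBO by an amount that tends to zero, so we may assume that $q$ has compact support. Then $D_j=\KL(q_j\|\varphi)<\infty$. Draw pairs $(Z_j,U_j)$ for the $q_j$ from Lemma~\ref{lem:couple}, independently across blocks. Semiconcavity and independence give
\begin{align*}
\ELBO(q)-\ELBO(q^*)&=\E\,r(Z+U)-\sum_jD_j\\
&\le\sum_j\Big(\E[\nabla r^{(j)}(Z_j)\cdot U_j]+\tfrac12\E|U_j|^2-D_j\Big).
\end{align*}
By Equation~\ref{eq:key}, the $j$-th term is at most $\mathcal B_1(r^{(j)})\le\frac32\sigma_j^2$.
\end{proof}

To recover Result 1 of Goplerud and Auslen (2025), take $J=1$ and $f(\theta)=-\frac12|v-X\theta|^2$. Then $\sigma=0$, so $q^*$ is optimal among all distributions, and Equation~\ref{eq:foc} gives their mean and variance.

\section{Sharp Bounds for Small Variance}\label{app:sharp}

This appendix proves the claims in Section~\ref{sec:val}. We use a consequence of Milman (2009, Theorem 5.5) and Cheeger's inequality; see also Cattiaux and Guillin (2018). There is a universal $P\ge1$ such that every log-concave distribution within total variation distance $1/8$ of $\varphi$ has Poincar\'e constant at most $P$.

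\begin{result}[Sharp Error of a Gaussian Approximation]\label{res:sharp}
There are universal constants $C,\sigma_0>0$ with the following properties. Let Assumption A hold, let $q$ be any Gaussian, and suppose $\sigma^2=\Var_q[f-\ln q]\in(0,\sigma_0^2]$.
\begin{enumerate}
\item[(i)] Both bounds in Equation~\ref{eq:sharp} hold.
\item[(ii)] If $q$ is the best Gaussian, both bounds in Equation~\ref{eq:mom} hold.
\item[(iii)] There is a one-dimensional family, with $q$ the best Gaussian and $\sigma\to0$, for which all four inequalities are reversed when $C$ is replaced by a small positive constant.
\end{enumerate}
\end{result}

\begin{proof}
Choose coordinates with $q=\varphi$ and define $r$ as before. Then $r$ is $1$-semiconcave, $\E r=0$, $\|r\|=\sigma$, and $\Delta:=\KL(q\|\pi)=\ln\E e^r$. Put $\kappa=\ln(1/\sigma)$ and $F(x)=e^x-1-x\ge0$. We shrink $\sigma_0$ as needed.

\emph{Step 1: A crude bound in both directions.} For $0\le s\le1$, the distribution $\pi_s\propto e^{sr}\varphi$ is log-concave. The function $\Psi(s)=\ln\E e^{sr}=\KL(\varphi\|\pi_s)$ is continuous, and $\Psi(0)=0$.

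Suppose $\Psi=\Psi(s)\le1/32$. By Pinsker's inequality and Milman's theorem, $\pi_s$ has Poincar\'e constant at most $P$. Apply Lemma~\ref{lem:couple} to $\nu=\pi_s$; here $D<\infty$ because $\pi_s$ has a bounded density and finite variance. Write $m=|m|u$ with $u$ a unit vector, and let $\psi(z)=u\cdot z-|m|/2$. Cauchy--Schwarz and the Hellinger bound $\int(\sqrt{\pi_s}-\sqrt\varphi)^2\le\Psi$ give
\[
|m|^2=\Big(\int\psi\,(\pi_s-\varphi)\Big)^2\le2\Psi\int\psi^2(\pi_s+\varphi)\le2\Psi\big(P+1+|m|^2/2\big).
\]
Hence $|m|^2\le8P\Psi$. Let $\delta=D-\frac12\E|U|^2=\frac12\int t(1-t)g\,dt$. Parts (a) and (c) of Lemma~\ref{lem:couple} give $2D\le8P(\Psi+\delta)$. Semiconcavity and part (b) give
\[
\Psi+D=\E[s\,r(Z+U)]\le\sigma\sqrt{2D}+\tfrac12\E|U|^2,
\]
that is, $\Psi+\delta\le\sigma\sqrt{2D}$. Together, these imply $\Psi+\delta\le8P\sigma^2$ and $D\le32P^2\sigma^2$.

If $8P\sigma_0^2<1/32$, then $\Psi(s)$ can never equal $1/32$. By continuity, the bounds hold at $s=1$. Thus
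\begin{equation}\label{eq:crude}
\E_\pi r=\Delta+\KL(\pi\|q)\le C\sigma^2.
\end{equation}

\emph{Step 2: Removing the low degrees.} The coefficients in $\mathcal B_\lambda$ approach $\frac12$ at high degrees. To exploit this, we replace the low-degree part of $r$ by a small bounded function that can be subtracted with little loss of semiconcavity.

Let $n=\lfloor\kappa/8\rfloor\ge2$, $\epsilon=\sigma^{1/4}\le\min(1/n,1/4)$, and $b=\sum_{k\le n}r_k$. Let $W=\sum_{j\ge1}\|\nabla^jb\|_F/j!$. Taylor's formula gives $|b(y)-b(z)|\le W(z)|y-z|$ for $|y-z|\le1$. Equation~\ref{eq:herm}, applied entrywise, bounds the $L^4$ norm of $\|\nabla^jb\|_F$ by $3^{n/2}n^{j/2}\sigma$. Thus $\|b\|_4$ and $\|W\|_4$ are at most $3^{n/2}e^{\sqrt n}\sigma\le5^n\sigma$.

Let $\bar b$ be $b$ clipped to $[-\epsilon/4,\epsilon/4]$, and define
\[
\tilde b(z)=\sup_y\big\{\bar b(y)-\tfrac\epsilon2|y-z|^2\big\}.
\]
Then $|\tilde b|\le\epsilon/4$ and $\tilde b+\epsilon|z|^2/2$ is convex, which also makes $\tilde b$ Lipschitz. Only $|y-z|\le1$ matters in the supremum, so $0\le\tilde b-\bar b\le W^2/(2\epsilon)$. Also, $|\bar b-b|\le b^2/\epsilon$. Since $25^n\le\sigma^{-0.41}$,
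\[
\|\tilde b-b\|\le\tfrac32\,25^n\sigma^2/\epsilon\le\epsilon\sigma.
\]
Put $c=\tilde b-\E\tilde b$, so that $|c|\le\epsilon$ and $\|c-b\|\le\epsilon\sigma$.

Set $s=1-2\epsilon$ and $h=s(r-c)$. This function has mean zero and is $(1-\epsilon)$-semiconcave, because $s(1+\epsilon)\le1-\epsilon$. Its components of degree at most $n$ have total norm at most $\epsilon\sigma$, and the others have total norm at most $\|r-b\|+\epsilon\sigma$. By Lemma~\ref{lem:key},
\[
\ln\E e^h\le\frac{\epsilon\sigma^2}2+\Big(\frac12+\frac1{n-1}\Big)\big(\|r-b\|+\epsilon\sigma\big)^2.
\]
Hence $\E F(h)=\E e^h-1\le\frac12\|r-b\|^2+C\sigma^2/n$.

\emph{Step 3: Recombining.} We have
\[
\E e^{sr}=\E e^{sc}+\E[e^{sc}h]+\E[e^{sc}F(h)].
\]
The first term is at most $1+\frac12e^\epsilon\|c\|^2\le1+\frac12\|b\|^2+C\epsilon\sigma^2$. The second equals $s\E[ch]+\E[F(sc)h]$. It is at most $C\epsilon\sigma^2$, because $b$ is orthogonal to $r-b$, $\|c-b\|\le\epsilon\sigma$, and $F(sc)\le\epsilon|c|$. The third is at most $e^\epsilon\E F(h)$.

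As $\|b\|^2+\|r-b\|^2=\sigma^2$, we obtain $\Psi(s)\le\frac12\sigma^2+C\sigma^2/n$. By Jensen's inequality and Equation~\ref{eq:crude},
\[
\Psi(s)=\Delta+\ln\E_\pi e^{-2\epsilon r}\ge\Delta-C\epsilon\sigma^2.
\]
With Equation~\ref{eq:crude}, this proves (i).

\emph{Step 4: Moments.} Let $Q$ be a polynomial of degree at most two with $\E Q=0$. By Equation~\ref{eq:orth},
\begin{equation}\label{eq:Q}
\E_\pi Q=e^{-\Delta}\E[Q\,F(r)].
\end{equation}
For $x\ge0$, we have $F(x)\le e^x-1$; for $x<0$, we have $F(x)\le|x|$. Therefore $F(x)\ln F(x)\le x(e^x-1)+x^2$ for all $x$. Equation~\ref{eq:crude} then bounds both $\E F(r)$ and $\E[F(r)\ln F(r)]$ by $C\sigma^2$. Young's inequality, $xy\le x\ln(x/\sigma^3)+\sigma^3e^y$ for $x\ge0$, yields
\[
\E_\pi Q\le C\kappa\sigma^2+\sigma^3\E e^Q.
\]
For the mean, take $Q=\sqrt\kappa\,u\cdot z$ with $|u|=1$, so that $\E e^Q=\sigma^{-1/2}$. For the second moments, take $Q=(z^TAz-\mathrm{tr}A)/4$ with $A$ symmetric and $\|A\|_F=1$. Diagonalizing $A$ gives $\E e^Q\le e^{1/8}$, so $\|\E_\pi zz^T-I\|_F\le C\kappa\sigma^2$. Centering changes this by at most $|\E_\pi z|^2$, which proves (ii).

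\emph{Step 5: Sharpness.} Let $T\to\infty$ and $\eta=\varphi(T)$. Let $r$ be $\frac14(z-T)_+^2$ minus its projection on polynomials of degree at most two. That projection is convex and has coefficients $O(\eta)$. Hence $r''\le\frac12$, the function $f=r-z^2/2$ satisfies Assumption A, and $q^*=\varphi$ by Equation~\ref{eq:orth}. From $\E(Z-T)_+^j\sim j!\,\eta/T^{j+1}$,
\[
\sigma^2\sim\frac{3\eta}{2T^5};\qquad\E r^3\sim\frac{15\sigma^2}{2T^2};\qquad T^2\sim4\kappa.
\]
Since $F(x)\ge x^2/2+x^3/6$, we get $\Delta\ge\frac12\sigma^2+(\frac54-o(1))\sigma^2/T^2$. Since $x(e^x-1)\ge x^2+x^3/2$, we get $\E_\pi r\ge(1-o(1))\sigma^2$. Part (i) then gives $\KL(\pi\|q)=\E_\pi r-\Delta\ge(\frac12-o(1))\sigma^2$.

Finally, $\E[(1+Z^2)F(r);\,Z\le T]=O(\eta^2)$, whereas $\E F(r)\sim\sigma^2/2$. Equation~\ref{eq:Q} gives $\E_\pi z\ge(\frac12-o(1))T\sigma^2$ and $\E_\pi z^2-1\ge(\frac12-o(1))T^2\sigma^2$. The squared mean is negligible by (ii), and (iii) follows.
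\end{proof}

\section{Accuracy for Poisson Likelihoods}\label{app:pois}

This appendix shows that, for Poisson regression, $\sigma^2$ bounds the error from below as well as from above. With offsets $o_i$ and a positive semidefinite prior precision $S$, let
\[
f(\theta)=\sum_{i=1}^N\big[y_ix_i^T\theta-\exp(o_i+x_i^T\theta)\big]-\tfrac12\theta^TS\theta.
\]

\begin{result}[Two-Sided Error for Poisson Regression]\label{res:pois}
Assume that $\pi$ is proper on the nullspace of $L$, and let $q^*=N(\mu,\Lambda)$ be the best Gaussian. Define $K_{ij}=x_i^T\Lambda x_j$, $v_i=K_{ii}$, $w_i=\exp(o_i+x_i^T\mu+v_i/2)$, and $\bar v=\max(1,v_1,\dots,v_N)$. Then $\sigma^2$ is given by Equation~\ref{eq:pois}, and
\[
(2\bar v)^{-8}e^{-6\bar v}\sigma^2\le\KL(q^*\|\pi)\le\frac32\sigma^2\le\frac14\sum_iw_iv_i^2e^{v_i}.
\]
If $\sigma\to0$ with $\bar v$ bounded, then $\KL(q^*\|\pi)=(\frac12+o(1))\sigma^2$.
\end{result}

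\begin{proof}
Standardize $q^*$ and write $x_i^T(\theta-\mu)=a_i\cdot z$, so that $a_i\cdot a_j=K_{ij}$. If $\tilde S$ is the prior precision in these coordinates, Equation~\ref{eq:foc} gives
\begin{equation}\label{eq:frame}
\tilde S+\sum_iw_ia_ia_i^T=I.
\end{equation}
The function $r$ is the part of $-\sum_iw_ie^{a_i\cdot z-v_i/2}$ of degree at least three. The generating function of the Hermite polynomials gives $\|r_k\|^2=T_k/k!$ for $k\ge3$, where $T_k=\sum_{i,j}w_iw_jK_{ij}^k$. Summing proves Equation~\ref{eq:pois}.

Next, $|K_{ij}|^k\le K_{ij}^2(v_i^{k-2}+v_j^{k-2})/2$, and Equation~\ref{eq:frame} gives $\sum_jw_jK_{ij}^2\le v_i$. Thus $T_k\le\sum_iw_iv_i^{k-1}$. Summing over $k$ and using Result~\ref{res:main} proves the upper bounds.

For the lower bound, we construct a distribution with a larger ELBO. Since $|K_{ij}|\le\bar v$,
\begin{equation}\label{eq:decay}
\|r_k\|^2\le\frac{24\,\bar v^{k-4}}{k!}\|r_4\|^2\quad(k\ge4),\qquad\text{so}\qquad\sigma^2\le e^{\bar v}\big(\|r_3\|^2+\|r_4\|^2\big).
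\end{equation}
Let $\omega=1/(2\bar v)$, and let $h$ be the part of degree at least three of
\[
-\sum_iw_ie^{\omega^2v_i/2}\big[\cos(\omega\,a_i\cdot z)-\sin(\omega\,a_i\cdot z)\big].
\]
The generating function at an imaginary argument shows that $h_k=\pm\omega^kr_k$, with a plus sign for $k=3,4$. Moreover, $\nabla^2h=\sum_ic_i(z)w_ia_ia_i^T$ with $|c_i|\le\omega^2(\sqrt2e^{1/8}+1)\le1$. By Equation~\ref{eq:frame}, $\nabla^2h$ has operator norm at most one. Equation~\ref{eq:decay} gives
\[
\E[\nabla r\cdot\nabla h]\ge3\omega^3\|r_3\|^2+\omega^4\|r_4\|^2\Big(4-\sum_{k\ge5}2^{4-k}\Big)\ge3\omega^4e^{-\bar v}\sigma^2.
\]

For $0<\epsilon\le\frac12$, the map $z\mapsto z+\epsilon\nabla h(z)$ is a diffeomorphism. Comparing the ELBO of the image of $\varphi$ with that of $\varphi$ gives
\[
\KL(q^*\|\pi)\ge\E\big[f(Z+\epsilon\nabla h)-f(Z)+\ln\det(I+\epsilon\nabla^2h)\big].
\]
Put $\xi_i=a_i\cdot\nabla h$. We use Taylor's formula, $\nabla f=\nabla r-z$, the identity $\E[Z\cdot\nabla h]=\E\,\mathrm{tr}\nabla^2h$, and $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. These show that the right side is at least
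\[
\epsilon\,\E[\nabla r\cdot\nabla h]-\epsilon^2\,\E\Big[\|\nabla^2h\|_F^2+\tfrac12|\nabla h|^2+\tfrac12\sum_iw_ie^{a_i\cdot Z+|\xi_i|}\xi_i^2\Big].
\]
By Equation~\ref{eq:herm} and $\omega\le\frac12$, both $\E\|\nabla^2h\|_F^2$ and $\E|\nabla h|^2$ are at most $\sigma^2$. Each $\xi_i$ is centered and $\sqrt{v_i}$-Lipschitz, so Gaussian concentration gives $\E e^{\pm4\xi_i}\le e^{8v_i}$. Hence $\|e^{a_i\cdot Z+|\xi_i|}\|\le2e^{4\bar v}$. By Equations~\ref{eq:herm} and~\ref{eq:frame},
\[
\sum_iw_i\|\xi_i\|_4^2\le\sum_k3^{k-1}k\,\omega^{2k}\|r_k\|^2\le\sigma^2.
\]
Cauchy--Schwarz now gives $\KL(q^*\|\pi)\ge(3\epsilon\omega^4e^{-\bar v}-2\epsilon^2e^{4\bar v})\sigma^2$. Taking $\epsilon=\omega^4e^{-5\bar v}$ proves the lower bound.

For the last claim, Equations~\ref{eq:herm} and~\ref{eq:decay} give $\|r\|_4^2\le81e^{3\bar v}\sigma^2$. Thus $\E e^r\ge1+\sigma^2/2+\E r^3/6=1+\sigma^2/2-O(\sigma^3)$. Result~\ref{res:sharp} supplies the matching upper bound.
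\end{proof}

\textbf{Classical Fixed Effects:} For a one-hot design with $p\ge2$ levels, write the log-posterior as $\sum_j(n_j\gamma_j-s_je^{\gamma_j})$, with $s_j>0$ and $1^T\gamma=0$. Equation~\ref{eq:foc} gives $w_j=n_j-\zeta$ for a scalar $\zeta<\min_jn_j$. With $u_j=1/w_j$, it also gives
\[
v_j=u_j-\frac{u_j^2}{1^Tu};\qquad\mu_j=\ln\frac{w_j}{s_j}-\frac{v_j}2.
\]
The best Gaussian thus corresponds to the unique root $\zeta$ of $\sum_j\mu_j=0$. Each evaluation of this equation costs $O(p)$, as does the error bound $\frac14\sum_jw_jv_j^2e^{v_j}$. The linear cost in Result 2 of Goplerud and Auslen (2025) therefore also covers a guarantee of accuracy for the Poisson update.

\textbf{Growing Dimension:} Take $S=0$, no constraints, and $1/\beta\le w_i\le\beta$ for a fixed $\beta$. Let $X$ have rows $x_i^T$, and let $\Pi=X(X^TX)^{-1}X^T$. Then $\Lambda\preceq\beta(X^TX)^{-1}$ and $\bar v\le\beta$. Since $T_k$ is the quadratic form of $\Lambda^{\otimes k}$ evaluated at $\sum_iw_ix_i^{\otimes k}$, it is monotone in $\Lambda$. Using $|\Pi_{ij}|\le1$, we obtain
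\[
\sigma^2\le\beta^2e^\beta\sum_{i,j}|\Pi_{ij}|^3.
\]
If the rows of $X$ are independent draws from a nonsingular centered Gaussian, $\Pi$ is a uniformly random projection. Then $\Pi_{ii}$ is $\mathrm{Beta}(d/2,(N-d)/2)$ and, given $\Pi_{ii}$, the rest of row $i$ is uniform on a sphere of radius at most $\sqrt{\Pi_{ii}}$. The sum therefore has expectation at most $C(d^3/N^2+d^{3/2}/N)$, so it tends to zero in probability if $d=o(N^{2/3})$. For a one-hot design with $d$ equal groups, $K_{ij}$ is of order $d/N$ within groups and zero otherwise. Result~\ref{res:pois} then shows that the divergence is of order $d^2/N$.

\section{Multinomial Regression with Dependent Fixed Effects}\label{app:multi}

This appendix considers $N$ respondents and $\bar L$ categories, with $\Pr(y_i=\ell)\propto\exp(x_{i\ell}^T\theta)$ and $\theta\in\R^d$. The Poisson representation (Baker 1994) has log-posterior
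\[
f(\theta,\gamma)=\sum_i\Big[\gamma_i+x_{i,y_i}^T\theta-\sum_\ell e^{\gamma_i+x_{i\ell}^T\theta}\Big]-\tfrac12\theta^TS\theta.
\]
Integrating out $\gamma$ gives the multinomial posterior $\pi_\theta$, which we assume is proper. We leave $\gamma$ unconstrained. A sum-to-zero constraint together with a free intercept is a linear reparameterization and gives the same family of joint Gaussians.

\begin{result}[Joint Inference at Linear Cost]\label{res:multi}
Let $N(\mu,\Lambda)$ be the marginal of $\theta$ under the best joint Gaussian $q^*$ for $(\theta,\gamma)$. Define $w_{i\ell}=\E_{q^*}e^{\gamma_i+x_{i\ell}^T\theta}$, $\bar x_i=\sum_\ell w_{i\ell}x_{i\ell}$, $\tilde x_{i\ell}=x_{i\ell}-\bar x_i$, and $v_{i\ell}=\tilde x_{i\ell}^T\Lambda\tilde x_{i\ell}$. Then
\[
w_{i\ell}=\frac{\exp(x_{i\ell}^T\mu+v_{i\ell}/2)}{\sum_{\ell'}\exp(x_{i\ell'}^T\mu+v_{i\ell'}/2)};\qquad
\Lambda^{-1}=S+\sum_{i,\ell}w_{i\ell}\tilde x_{i\ell}\tilde x_{i\ell}^T;\qquad\sum_i\tilde x_{i,y_i}=S\mu.
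\]
These equations can be evaluated at cost $O(N\bar Ld^2+d^3)$. If every $v_{i\ell}\le1$ and $\sum_{i,\ell}w_{i\ell}v_{i\ell}^2$ is below a universal constant, then
\[
\KL\big(N(\mu,\Lambda)\,\|\,\pi_\theta\big)\le C\sum_{i,\ell}w_{i\ell}v_{i\ell}^2\le Cd\max_{i,\ell}v_{i\ell}.
\]
\end{result}

\begin{proof}
The gradient conditions in Equation~\ref{eq:foc} are $\sum_\ell w_{i\ell}=1$ and $\sum_i\tilde x_{i,y_i}=S\mu$. The joint precision matrix has quadratic form
\[
\theta^TS\theta+\sum_{i,\ell}w_{i\ell}(\gamma_i+x_{i\ell}^T\theta)^2
=\theta^T\Big(S+\sum_{i,\ell}w_{i\ell}\tilde x_{i\ell}\tilde x_{i\ell}^T\Big)\theta+\sum_i(\gamma_i+\bar x_i^T\theta)^2.
\]
This gives $\Lambda$ and shows that each $\gamma_i+\bar x_i^T\theta$ has variance one and is independent of $\theta$. Hence $\gamma_i+x_{i\ell}^T\theta$ has variance $1+v_{i\ell}$, which gives the formula for $w_{i\ell}$. The cost is that of $N\bar L$ outer products and quadratic forms and one $d\times d$ inversion.

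For the error bound, set $\theta=\mu+\Lambda^{1/2}z$ and $a_{i\ell}=\Lambda^{1/2}\tilde x_{i\ell}$. Then $\sum_\ell w_{i\ell}a_{i\ell}=0$ and $\sum_{i,\ell}w_{i\ell}a_{i\ell}a_{i\ell}^T\preceq I$. Let $R_{i\ell}=e^{a_{i\ell}\cdot z-v_{i\ell}/2}$ and $Y_i=\sum_\ell w_{i\ell}R_{i\ell}$. Substituting the three equations shows that the log ratio of $\pi_\theta$ to $N(\mu,\Lambda)$ is, up to a constant,
\[
r(z)=\frac12\sum_{i,\ell}w_{i\ell}(a_{i\ell}\cdot z)^2-\sum_i\ln Y_i.
\]
Thus $\nabla r=-\sum_{i,\ell}w_{i\ell}c_{i\ell}a_{i\ell}$, where $c_{i\ell}=R_{i\ell}/Y_i-1-a_{i\ell}\cdot z$. The Gaussian Poincar\'e inequality and the matrix bound above give
\[
\Var(r)\le\E|\nabla r|^2\le\sum_{i,\ell}w_{i\ell}\|c_{i\ell}\|^2.
\]
Put $\rho_{i\ell}=R_{i\ell}-1-a_{i\ell}\cdot z$. As $v_{i\ell}\le1$, Equation~\ref{eq:herm} gives $\|\rho_{i\ell}\|_4\le Cv_{i\ell}$ and $\|R_{i\ell}\|_4\le C$. Also, $Y_i-1=\sum_\ell w_{i\ell}\rho_{i\ell}$, and $Y_i\ge e^{-1/2}$ by Jensen's inequality. Since $c_{i\ell}=\rho_{i\ell}-R_{i\ell}(Y_i-1)/Y_i$,
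\[
\|c_{i\ell}\|\le C\Big(v_{i\ell}+\sum_{\ell'}w_{i\ell'}v_{i\ell'}\Big).
\]
Therefore $\Var(r)\le C\sum_{i,\ell}w_{i\ell}v_{i\ell}^2$. The multinomial log-posterior satisfies Assumption A, and Result~\ref{res:sharp}(i) applies to any Gaussian, so the first inequality follows. The second holds because $\sum_{i,\ell}w_{i\ell}v_{i\ell}\le\mathrm{tr}\,I=d$.
\end{proof}

If the covariates have squared norm $O(d)$ and the smallest eigenvalue of $\Lambda^{-1}$ is of order $N$, the bound is $O(d^2/N)$. Given the variance components, the joint fit then recovers the whole posterior of the coefficients, including its uncertainty, whenever $d^2/N\to0$.

\end{document}
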